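# Physical solutions of the Lorentz–Dirac equation in fields of arbitrary strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the relativistic Lorentz–Dirac equation has a non-runaway solution for every initial position and velocity. No smallness is required of the external field, and our growth condition on it is sharp. We also verify Dirac's asymptotic condition for static fields, decaying fields and plane waves, and we find a sharp threshold for uniqueness.

## Introduction

This paper is concerned with the Lorentz–Dirac equation for a radiating point charge,

$$
\begin{cases}
\dot z=u,\qquad \dot u=a,\qquad \dot a=a+\langle a,a\rangle u-F(z)u,\\
z(0)=(0,x_0),\qquad u(0)=u_0 .
\end{cases}\tag{1}
$$

Here $\langle\cdot,\cdot\rangle$ is the Minkowski product of signature $(-,+,+,+)$, and $z=(t,x)$. The four-velocity is $u=(\gamma,p)$, with $\gamma=\sqrt{1+|p|^2}$. A dot denotes the derivative in the proper time $\tau$, and a prime the derivative in $t$. The external field acts by
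$$Fu=(E\cdot p,\ \gamma E+p\times B).$$
The speed of light and the time $2e^2/(3mc^3)$ are equal to $1$, and the factor $e/m$ is absorbed in $F$. We write $v=p/\gamma$, $|F|=|E|+|B|$ and $A=\langle a,a\rangle^{1/2}$.

The equation is of third order, and (1) leaves $a(0)$ free. Even when $F=0$, any choice $a(0)\ne0$ produces a *runaway*, along which $\log\gamma$ grows like $e^\tau$. We call a solution *non-runaway* if it is defined for all $\tau\ge0$ and
$$\log\gamma(\tau)=o(e^\tau)\qquad\text{as }\tau\to+\infty. \tag{2}$$
This notion does not depend on the inertial frame. Dirac [5] proposed to select the physical motions by the stronger asymptotic condition
$$\lim_{\tau\to+\infty}A(\tau)=0, \tag{3}$$
which is the appropriate one when the force dies out. Either prescription defines a dynamics only if it can be fulfilled for all $x_0$ and $u_0$.

Special fields were treated in [8, 15]; see also [16]. Hale and Stokes [9] obtained physical solutions from a fixed point theorem, under restrictions on the size of the force. Kunze and Spohn [12] and Spohn [17] regarded radiation reaction as a singular perturbation and located physical solutions on a repelling critical manifold. The scope of that argument is discussed in [14]. For constant fields, asymptotics and resummed expansions are given in [11, 6]. Outside the perturbative regime we know of no general existence theorem, and [6] notes that neither existence nor uniqueness is guaranteed.

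Both can in fact fail. Eliezer [7] showed that there is no physical radial motion in an attractive Coulomb field. Examples of nonuniqueness go back to [1]. Carati, Delzanno, Galgani and Sassarini [3] found nonuniqueness for smooth barriers by qualitative and numerical arguments. Carati and Stroppi [4] observed it numerically for the nonrelativistic equation in a laser pulse, and left the relativistic case open.

We shoot on the initial acceleration. In the scalar shooting method, as in [2], the bad parameters form two disjoint nonempty open sets, which cannot cover an interval. Here the parameter lies in $\mathbb R^3$ and a runaway can leave in any direction. We therefore replace connectedness by a degree argument in the manner of Ważewski [18]. The main point is to find a region of phase space which, once entered, is never left, whatever the strength of the field, and outside which solutions cannot run away.

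Let $S\subset\mathbb R^3$ be a finite set, possibly empty, and put $\Omega=\mathbb R^3\setminus S$. Our hypotheses are the following.

- **(F1)** $E=-\nabla V(x)+G(t,x)$, where $V\in C^1(\Omega)$, and $\nabla V$, $G$, $B$ are locally Lipschitz in $\mathbb R\times\Omega$.
- **(F2)** $V\ge0$, and $\liminf_{x\to \bar x}|x-\bar x|\,V(x)>0$ for every $\bar x\in S$.
- **(F3)** For every $x_0\in\Omega$ there is $K\ge0$ such that $|G(t,x)|\le K+\frac14\log(1+t)$ whenever $|x-x_0|\le t$.

**Theorem 0.1.** *If (F1)–(F3) hold, then (1) has a non-runaway solution for every $x_0\in\Omega$ and every $u_0$.*

*The constant $\frac14$ is optimal. If $B=0$ and $E=\kappa\log(1+|t|)\,e_1$ with $\kappa>\frac14$, then (1) has no non-runaway solution, whatever $x_0$ and $u_0$ are.*

By a *plane wave* we mean a field $E=\mathcal E(t-x\cdot e)$, $B=e\times E$, where $e$ is a unit vector and the profile $\mathcal E:\mathbb R\to e^\perp$ is bounded and locally Lipschitz.

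**Theorem 0.2.** *Assume (F1), (F2) and one of the following conditions.*

- *(a) $|G(t,x)|\le g(t)$ with $g$ bounded and integrable on $[0,\infty)$, and $F$ is bounded on $[0,\infty)\times\{V\le c\}$ for each $c$.*
- *(b) $S=\emptyset$, $F$ is bounded, and $\sup_x|F(t,x)|=o(t^{-1/2})$ as $t\to+\infty$.*
- *(c) $F$ is a plane wave.*

*Then every non-runaway solution satisfies (3), and problem (1), (3) is solvable for all data. In case (a), $\gamma$ is also bounded.*

One may also prescribe the data in the infinite past.

**Theorem 0.3.** *Let $E=-\nabla V$ and $B$ be static and locally Lipschitz in $\mathbb R^3$, with $|F(x)|\le C(1+|x|)^{-2-\varepsilon}$ for some $\varepsilon>0$. For every $x_-\in\mathbb R^3$ and $0<|v_-|<1$, the Lorentz–Dirac equation has a solution defined for all $t\in\mathbb R$ such that*
$$x(t)-x_--tv_-\to0,\quad v(t)\to v_-\quad(t\to-\infty),\qquad A\to0\quad(t\to\pm\infty).$$

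Uniqueness is governed by the gradient of the field.

**Theorem 0.4.** *Let $S=\emptyset$.*

- *(i) If $F$ is constant, then (1) has exactly one non-runaway solution.*
- *(ii) Suppose that $|F(t,x)-F(\tilde t,\tilde x)|\le L\max\{|t-\tilde t|,|x-\tilde x|\}$ and $L\Gamma^2\le\frac4{27}$. Then at most one solution of (1) satisfies $\gamma\le\Gamma$ for all $\tau\ge0$.*
- *(iii) If (F1), (F2) hold with $G=0$, and $|F|\le M$, then every non-runaway solution satisfies*
$$\gamma\le\Gamma_0:=\gamma_0+V(x_0)+|p_0|\big(4+4M+2\sqrt{M\gamma_0}\big),$$
*where $u_0=(\gamma_0,p_0)$. If moreover $L\Gamma_0^2\le\frac4{27}$, with $L$ as in (ii), then (1), (3) has exactly one solution.*

**Theorem 0.5.**

- *(i) Let $B=0$ and $E=f(x_1)e_1$, where $f\in C^1(\mathbb R)$ is bounded and integrable, $sf(s)\ge0$ for all $s$, and $\nu:=\frac{df}{ds}(0)>\frac4{27}$. Then (1), (3) has infinitely many solutions with $x_0=0$ and $p_0=0$.*
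- *(ii) Let $\mathcal E\not\equiv0$ be a compactly supported profile with $\int\mathcal E=0$. For every sufficiently large $\Lambda$ there are data for which (1), (3) has at least two solutions in the plane wave with profile $\Lambda\mathcal E$.*

**Remark 0.6.** Theorem 0.1 puts no growth condition on $B$. It covers all bounded electric fields, all confining potentials, finitely many repulsive Coulomb centres, and every smooth field which is switched off after a finite time. Case (b) of Theorem 0.2 includes every solution of the vacuum Maxwell equations with smooth compactly supported data. Attractive Coulomb singularities are excluded by (F2), in agreement with [7], but attractive nuclei of positive radius are allowed.

**Remark 0.7.** The constant $\frac4{27}$ cannot be improved. For $f(s)=\nu s\,e^{-s^2/(2\varepsilon^2)}$ and a particle at rest at the origin, one has $L=\nu$ and $\Gamma_0=1+\nu\varepsilon^2$, and Theorem 0.5 (i) applies as soon as $\nu>\frac4{27}$. This is the value at which the top of the barrier becomes a saddle-focus, a mechanism for nonuniqueness identified in [3]. Theorem 0.5 (ii) shows that the phenomenon observed in [4] does occur for the relativistic equation.

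## 1. Proof of the existence theorem

For each $\alpha\in u_0^\perp$, problem (1) has a unique maximal solution with $a(0)=\alpha$, and it depends continuously on $\alpha$. The constraints $\langle u,u\rangle=-1$ and $\langle u,a\rangle=0$ are preserved. Since $\dot t=\gamma\ge1$, we may use $t$ as the parameter, and $|x(t)-x_0|\le t$.

A vector $n=(n^0,\vec n)$ orthogonal to $u$ has $n^0=v\cdot\vec n$ and $\|n\|^2:=\langle n,n\rangle=|\vec n|^2-(v\cdot\vec n)^2$. Hence
$$\|n\|\le|\vec n|\le\gamma\|n\|,\qquad |n^0|\le|p|\,\|n\|, \tag{4}$$
and in particular
$$|p'|\le A,\qquad |\gamma'|\le|v|A,\qquad \|Fu\|\le\gamma|F|. \tag{5}$$
Note also that $\gamma'=\frac{d}{d\tau}\log\gamma$. Taking the product of the equation with $a$ gives $\frac12\frac d{d\tau}A^2=A^2-\langle a,Fu\rangle$. The function $A$ is locally Lipschitz, so
$$|\dot A-A|\le\|Fu\|\quad\text{almost everywhere.} \tag{6}$$

The time component of (1) is $(\gamma\gamma')'=\gamma'+A^2-E\cdot v$. It yields the classical energy balance with the Schott term (see [16, 17]):
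$$W'=G\cdot v-A^2,\qquad W:=\gamma+V(x)-\gamma\gamma'. \tag{7}$$
We shall mostly use the quantity
$$Q:=1-\frac W\gamma=\gamma'-\frac V\gamma .$$
By (7),
$$\dot Q=\Big(1+\frac V\gamma\Big)\gamma'+\big(A^2-\gamma'^2\big)-G\cdot v. \tag{8}$$
The magnetic field does not appear here. From (5) and $V\ge0$ we get
$$Q\ge0\quad\Longrightarrow\quad \dot Q\ge\gamma'-|G|\ge Q-|G|. \tag{9}$$

With $K$ as in (F3), set
$$\lambda:=2K+2+\tfrac12\log(\gamma+t),\qquad Z:=Q-\lambda,$$
and define the set of bad initial accelerations
$$I:=\{\alpha\in u_0^\perp\mid Z\ge0\text{ at some time }\tau\ge0\}.$$

**Lemma 1.1.** *At every time at which $Z\ge0$ we have $p\ne0$ and $\dot Z\ge\frac12$. Consequently $Z>0$ at all later times of existence.*

**Proof.** At such a time $v\cdot p'=\gamma'\ge Q\ge\lambda>0$, so $p\neq0$. Moreover
$$\dot\lambda=\frac{\gamma(\gamma'+1)}{2(\gamma+t)}\le\frac{\gamma'+1}2 .$$
By (9) and (F3),
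$$\dot Z\ge\frac{\gamma'-1}2-|G|\ge\frac{\lambda-1}2-K-\frac14\log(1+t)\ge\frac12 .\qquad\square$$

**Lemma 1.2.** *If $\alpha\notin I$, the corresponding solution is non-runaway.*

**Proof.** Let $[0,t^*)$ be the maximal interval in the variable $t$, and put
$$P(t):=|W(0)|+Kt+\tfrac14t\log(1+t).$$
Since $Z<0$, we have $W=\gamma(1-Q)>-\lambda\gamma$. Then (7) gives
$$W(t)\le P(t),\qquad \int_0^tA^2\,dt\le P(t)+\lambda(t)\gamma(t). \tag{10}$$
By (5) and the Cauchy–Schwarz inequality, $(\gamma-\gamma_0)^2\le t(P+\lambda\gamma)$. Therefore
$$\gamma\le2\gamma_0+t\lambda+\sqrt{tP}. \tag{11}$$

Suppose that $t^*<\infty$. As $\lambda$ is logarithmic in $\gamma$, (11) shows that $\gamma$ is bounded. Then $A\in L^2(0,t^*)$ by (10), and $V\le P+\gamma A$ is integrable along the trajectory.

The limit $\bar x=\lim_{t\to t^*}x(t)$ exists, and $|x(t)-\bar x|\le t^*-t$. If $\bar x\in S$, then (F2) gives $V(x(t))\ge c/(t^*-t)$ near $t^*$, with $c>0$. This is not integrable, so $\bar x\in\Omega$. Hence $F$ is bounded along the trajectory.

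By (5) and (6), $|A'|\le A+|F|$, so $A$ is bounded, and by (4) so is $a$. The solution can thus be continued beyond $t^*$, a contradiction. Hence $t^*=\infty$.

For large $t$, (11) gives $\gamma+t\le Ct\log(\gamma+t)$, and so $\log(\gamma+t)=(1+o(1))\log t$. Inserting this in (11), we find
$$\gamma\le\big(\tfrac12+o(1)\big)\,t\log t .$$
Thus $\tau=\int_0^t dt/\gamma\ge\frac32\log\log t$ for large $t$. The proper time is therefore unbounded, and eventually $\log\gamma\le2\log t\le2e^{2\tau/3}$. $\square$

**Theorem 1.3.** *The set $I$ is not the whole of $u_0^\perp$.*

**Proof.** Assume that $I=u_0^\perp$, and let $T(\alpha)\ge0$ be the first proper time at which $Z\ge0$.

The function $T$ is continuous. Indeed, let $\varepsilon>0$ be small. By Lemma 1.1, $Z>0$ at $T(\alpha)+\varepsilon$. If $T(\alpha)>0$, we also have $Z<0$ on $[0,T(\alpha)-\varepsilon]$. Both properties persist for nearby initial accelerations.

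By Lemma 1.1 again,
$$\Phi(\alpha):=p\big(T(\alpha);\alpha\big)$$
is a continuous map from $u_0^\perp$ to $\mathbb R^3\setminus\{0\}$. Let $\Sigma$ be the unit sphere of $u_0^\perp$. For every $R>0$, the map $\Sigma\ni n\mapsto\Phi(Rn)$ is then homotopic to a constant in $\mathbb R^3\setminus\{0\}$. We show that this is false for large $R$.

Take $\alpha=Rn$ and set $\sigma=R\tau$, $w=a/R$. The equation becomes
$$z_\sigma=\frac uR,\qquad u_\sigma=w,\qquad w_\sigma=\langle w,w\rangle u+\frac wR-\frac{F(z)u}{R^2},\qquad w(0)=n .$$
Fix $\sigma_1$ with $\tanh\sigma_1>|v_0|$. As $R\to\infty$, the solution converges, uniformly for $(\sigma,n)\in[0,\sigma_1]\times\Sigma$, to
$$z=z(0),\qquad u=u_0\cosh\sigma+n\sinh\sigma,\qquad w=u_0\sinh\sigma+n\cosh\sigma .$$

By (4), the limit of $w^0(\sigma_1)$ is at least $\gamma_0\sinh\sigma_1-|p_0|\cosh\sigma_1>0$. So at $\sigma=\sigma_1$ we have $\gamma'=Rw^0/\gamma\to+\infty$ uniformly in $n$, while $V$ and $\lambda$ stay bounded. For large $R$ it follows that $T(Rn)\le\sigma_1/R$. By Lemma 1.1, $p\ne0$ on $[T(Rn),\sigma_1/R]$.

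Hence $n\mapsto\Phi(Rn)$ is homotopic in $\mathbb R^3\setminus\{0\}$ to $n\mapsto p(\sigma_1/R;Rn)$. The latter map converges uniformly to $\Psi_1$, where
$$\Psi_s(n):=s\,p_0\cosh\sigma_1+\vec n\sinh\sigma_1,\qquad 0\le s\le1 .$$
No $\Psi_s$ vanishes on $\Sigma$, since $\Psi_s(n)=0$ would give $\|n\|=s|v_0|\coth\sigma_1<1$. So, for large $R$, the map $\Phi(R\,\cdot)$ is homotopic to $\Psi_0$. But $\Psi_0$ is the restriction of a linear isomorphism $u_0^\perp\to\mathbb R^3$ and has degree $\pm1$. This is a contradiction. $\square$

To prove that $\frac14$ is optimal, and later to treat plane waves, we need a lightlike version of (8). Given a unit vector $e$, put
$$k=(1,e),\qquad h=-\langle k,u\rangle=\gamma-p\cdot e,\qquad y=-\log h .$$
Then $|y|\le\log(2\gamma)$. Since $k/h-u$ is a unit vector orthogonal to $u$, we also have $|\dot y|\le A$. From (1) we get $\ddot h=\dot h+A^2h+\langle k,Fu\rangle$, that is,
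$$\ddot y=\dot y-(A^2-\dot y^2)-\frac{\langle k,Fu\rangle}h . \tag{12}$$
If $\langle k,Fu\rangle\ge0$ along the solution, then $e^{-\tau}\dot y$ is nonincreasing, and a negative value of $\dot y$ would contradict (2). So, for non-runaway solutions,
$$\langle k,Fu\rangle\ge0\ \text{ for all }\tau\quad\Longrightarrow\quad\dot y\ge0\ \text{ for all }\tau. \tag{13}$$

**Theorem 1.4.** *If $B=0$ and $E=\kappa\log(1+|t|)e_1$ with $\kappa>\frac14$, then (1) has no non-runaway solution.*

**Proof.** Suppose there is one, and take $e=e_1$. Then $\langle k,Fu\rangle=h\kappa\log(1+t)$, so
$$\ddot y\le\dot y-\kappa\log(1+t),\qquad \dot y\ge0. \tag{14}$$
Multiplying by $e^{-\tau}$ and integrating up to infinity, we get $\dot y\ge\kappa\log(1+t)$. Hence $y\to+\infty$.

Integrating $\ddot y\le\dot y$ gives $\dot y\le2y$ for large $\tau$. Thus, for each $\beta\in(0,1)$ and large $\tau$,
$$\frac d{d\tau}e^{\beta y}\le2ye^{\beta y}\le\frac12e^y\le\gamma=\dot t .$$
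It follows that $\liminf_{\tau\to\infty}\log(1+t)/y\ge1$.

Fix $\kappa_1\in(\frac14,\kappa)$. By (14), $\ddot y-\dot y+\kappa_1y\le0$ for large $\tau$. The function $Y=e^{-\tau/2}y$ is then positive on a half-line and satisfies $\ddot Y+(\kappa_1-\frac14)Y\le0$ there. This contradicts Sturm's comparison theorem. $\square$

Theorem 1.3 provides an initial acceleration outside $I$, and Lemma 1.2 shows that the resulting solution is non-runaway. Together with Theorem 1.4, this proves Theorem 0.1.

## 2. Proof of the asymptotic results

The estimates of this section hold for all non-runaway solutions.

**Lemma 2.1.** *Under (F1) and (F2), every non-runaway solution satisfies*
$$Q(\tau)\le\int_\tau^\infty e^{\tau-s}|G(z(s))|\,ds .$$

**Proof.** Otherwise there are $\tau_1$ and $\delta>0$ such that $e^{-\tau_1}Q(\tau_1)=\delta+\int_{\tau_1}^\infty e^{-s}|G|\,ds$. By (9), $e^{-\tau}Q(\tau)\ge\delta$ for $\tau\ge\tau_1$ as long as $Q\ge0$, and hence for all $\tau\ge\tau_1$. Then $\frac d{d\tau}\log\gamma\ge Q\ge\delta e^\tau$, contrary to (2). $\square$

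**Lemma 2.2.** *Let $S=\emptyset$ and let $F$ be locally Lipschitz, with $|F|\le M$. Then every non-runaway solution satisfies*
$$A\le4(1+M)+2\sqrt{M\gamma}, \tag{15}$$
$$A(\tau)\le\int_\tau^\infty e^{\tau-s}\|Fu\|(s)\,ds. \tag{16}$$

**Proof.** We may assume $M>0$. We use the decomposition $V=0$, $G=E$. Then $Q=\gamma'$, and Lemma 2.1 gives $\gamma'\le M$.

It is enough to prove (15) at $t=0$, with $A_0:=A(0)>0$. Put $T=A_0/(2M)$ and $\bar\gamma=\gamma_0+MT$. By (5) and (6), $A'\ge-M$. So for $0\le t\le T$ we have $A\ge A_0/2$ and $\gamma\le\bar\gamma$. Since $W(T)\ge-M\bar\gamma$, (7) yields
$$W(t)\ge-M\bar\gamma+\big(\tfrac14A_0^2-M\big)(T-t),\qquad 0\le t\le T.$$
On the other hand, $W=\gamma-\frac12(\gamma^2)'$, so $\int_0^TW\,dt\le T\bar\gamma+\frac12\gamma_0^2$. With $X=\gamma_0/T$, the two inequalities give
$$\tfrac14A_0^2\le M+2(1+M)(X+M)+X^2\le(X+2+2M)^2 .$$
That is, $A_0\le4M\gamma_0/A_0+4(1+M)$, which implies (15).

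Next we integrate (8) in proper time. Using $\gamma'\le M$ and $\log\gamma\ge0$, we get
$$\int_0^\tau(A^2-\gamma'^2)\,ds\le C+M\tau .$$
From $|\gamma'|\le2M-\gamma'$ we also get $\int_0^\tau|\gamma'|\,ds\le2M\tau+\log\gamma_0$. Since $A\le|\gamma'|+1+(A^2-\gamma'^2)$, it follows that $\int_0^\tau A\,ds=O(\tau)$. In particular $e^{-\tau_j}A(\tau_j)\to0$ along some sequence $\tau_j\to\infty$.

By (6), $\frac d{d\tau}(e^{-\tau}A)\ge-e^{-\tau}\|Fu\|$. Integrating over $[\tau,\tau_j]$ and letting $j\to\infty$ gives (16). $\square$

**Proof of Theorem 0.2.** In each case Theorem 0.1 provides a non-runaway solution; in (b) and (c) we take $V=0$. Now consider any non-runaway solution.

(a) As in [17], we deduce (3) from the finiteness of the radiated energy. Since $d\tau\le dt$, Lemma 2.1 gives $Q\le\int_t^\infty g\,dt$, which tends to $0$. So $W=\gamma(1-Q)>0$ for large $t$. Set
$$\Gamma:=W(0)+\int_0^\infty g\,dt .$$
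By (7), $W\le\Gamma$ and $\int_0^\infty A^2\,dt\le\Gamma$. In particular $\Gamma>0$, $\gamma'\in L^2(0,\infty)$ and $\gamma'\ge1-\Gamma/\gamma$. If $\gamma$ exceeded $\Gamma$ at some time, $\gamma'$ would stay above a positive constant from then on, which is impossible. Hence
$$\gamma\le W(0)+\int_0^\infty g\,dt. \tag{17}$$

It follows that $V\le W+\gamma\gamma'\le\Gamma(1+A)$. So $F$ is uniformly bounded at the times when $A\le1$, and by (5) and (6) the same holds for $A'$. As $A\in L^2(0,\infty)$, we conclude that $A\to0$.

(b) Let $M(t)$ be the supremum of $|F|$ on $[t,\infty)\times\mathbb R^3$, so that $M(t)=o(t^{-1/2})$. Lemma 2.1 gives $\gamma'\le M(t)$. Hence $\gamma=o(t^{1/2})$, and $\gamma(\tau+s)\le\gamma(\tau)e^{M(t)s}$ for $s\ge0$, where $t=t(\tau)$. For large $t$, (5) and (16) give
$$A\le\frac{M(t)\gamma}{1-M(t)}\to0 .$$

(c) For a plane wave,
$$Fu=(E\cdot p)\,k+h\,(0,E),\qquad\langle k,Fu\rangle=0,\qquad\|Fu\|=h|E|. \tag{18}$$
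By (13), $h$ is nonincreasing, so (16) gives $A\le h\sup|\mathcal E|$. If $h\to0$ we are done.

Otherwise $y$ is bounded and monotone, and $0\le\dot y\le A\le C$. Thus $\int_0^\infty\dot y^2\,d\tau<\infty$. By (12), $A^2=\dot y^2+\dot y-\ddot y$, so $\int_0^\infty A^2\,d\tau<\infty$. Since $\dot A$ is bounded by (6), we get $A\to0$. $\square$

**Proof of Theorem 0.3.** The potential is bounded, so we may assume $V\ge0$. Put $\xi(t)=x_-+tv_-$. By Theorem 0.1, for each integer $j\geq 1$ there is a non-runaway solution $x_j$ on $[-j,\infty)$ with $x_j(-j)=\xi(-j)$ and $x_j'(-j)=v_-$.

By (15), the values $W_j(-j)$ are bounded. Then (17), with $g=0$, gives $\gamma_j\le\Gamma$ with $\Gamma$ independent of $j$. We write (16) in the variable $t$ and use
$$1+|x_j(t)|\le(1+r)(1+|x_j(t+r)|),\qquad r\ge0.$$
Since $|v'|\le|p'|\le A$, this gives
$$|x_j''(t)|\le A_j(t)\le\int_0^\infty e^{-r/\Gamma}|F(x_j(t+r))|\,dr\le C(1+|x_j(t)|)^{-2-\varepsilon}. \tag{19}$$

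Let $T$ be large and $-j\le t\le-T$. As long as $|x_j-\xi|\le1$ on $[-j,t]$, two integrations of (19) give
$$|x_j'(t)-v_-|\le C|t|^{-1-\varepsilon},\qquad|x_j(t)-\xi(t)|\le C|t|^{-\varepsilon}, \tag{20}$$
with $C$ independent of $j$ and $T$. If $CT^{-\varepsilon}<1$, it follows by continuity that (20) holds on the whole of $[-j,-T]$.

Thus $(x_j,u_j,a_j)$ is bounded on compact intervals, and it is equicontinuous there by the equation. A subsequence converges locally uniformly to a solution on $\mathbb R$ which satisfies (19), (20) and $\gamma\le\Gamma$. The first two properties give the assertions at $-\infty$. The third shows that the solution is non-runaway, so $A\to0$ at $+\infty$ by Theorem 0.2 (a). $\square$

## 3. Proof of the uniqueness and multiplicity results

The four-velocities form a hyperbolic space, whose distance $d$ is given by $\cosh d=-\langle u_1,u_2\rangle$. We compare two solutions at equal proper times and write $F_i=F(z_i)$.

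**Lemma 3.1.** *Wherever $d>0$, we have $\ddot d\ge\dot d-\|(F_1-F_2)u_1\|$.*

**Proof.** Write $u_2=u_1\cosh d+n_1\sinh d$, with $n_1$ a unit vector orthogonal to $u_1$. Put $n_2=u_1\sinh d+n_1\cosh d$. Then $a_i=c_in_i+w_i$, where $w_1,w_2$ lie in the spacelike plane orthogonal to $u_1$ and $u_2$.

Differentiating $\cosh d$ once gives $\dot d=c_2-c_1$. Differentiating it twice, and using (1) and the antisymmetry of $F_2$, gives
$$\ddot d\sinh d+\dot d^2\cosh d=\dot d\sinh d+(A_1^2+A_2^2)\cosh d-2\langle a_1,a_2\rangle+\langle(F_1-F_2)u_1,u_2\rangle .$$
Since $\langle n_1,n_2\rangle=\cosh d$,
$$(A_1^2+A_2^2)\cosh d-2\langle a_1,a_2\rangle=\dot d^2\cosh d+\big(\|w_1\|^2+\|w_2\|^2\big)\cosh d-2\langle w_1,w_2\rangle\ge\dot d^2\cosh d .$$
Finally, $\langle(F_1-F_2)u_1,u_2\rangle=\langle(F_1-F_2)u_1,n_1\rangle\sinh d$. Dividing by $\sinh d$ proves the claim. $\square$

**Proof of Theorem 0.4.** Consider two distinct solutions of (1), and put $\delta=\|a_1(0)-a_2(0)\|>0$. We have
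$$4\sinh^2(d/2)=\langle u_1-u_2,u_1-u_2\rangle,\qquad \dot d\sinh d=\langle u_1-u_2,a_1-a_2\rangle .$$
Hence $d\sim\delta\tau$ and $\dot d\to\delta$ as $\tau\to0^+$. Let $(0,\tau^*)$ be the maximal interval on which $d>0$.

(i) Lemma 3.1 gives $\ddot d\ge\dot d$. So $\tau^*=\infty$ and $d\ge\delta(e^\tau-1)$. Since $d\le\log(2\gamma_1)+\log(2\gamma_2)$, the two solutions cannot both be non-runaway. Existence follows from Theorem 0.1.

(ii) Suppose that $\gamma_1,\gamma_2\le\Gamma$. The set $\{\gamma\le\Gamma\}$ is a ball of the hyperbolic space, so it contains the geodesic from $u_1$ to $u_2$. Applying (4) along this geodesic, we see that $|\gamma_1-\gamma_2|$ and $|p_1-p_2|$ are at most $\Gamma d$.

Put $D(\tau)=\int_0^\tau d\,ds$. Then $|F_1-F_2|\le L\Gamma D$, and by (5) and Lemma 3.1,
$$\dddot D-\ddot D+\tfrac4{27}D\ge0\qquad\text{on }(0,\tau^*).$$
The characteristic polynomial is $(r-\frac23)^2(r+\frac13)$. Set $Y=\dot D-\frac23D$ and $X=\dot Y+\frac13Y$. The inequality reads $\dot X\ge\frac23X$, and we have $X(0^+)=\delta$ and $Y(0)=0$.

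Hence $X>0$, and then $Y>0$. This means $d=\dot D>\frac23D$. So $\tau^*=\infty$ and $d$ grows exponentially, which is impossible in a ball.

(iii) By (17) and (5), $\gamma\le W(0)\le\gamma_0+V(x_0)+|p_0|A(0)$. Then (15) gives $\gamma\le\Gamma_0$. The last assertion follows from (ii) and Theorem 0.2 (a). $\square$

**Proof of Theorem 0.5 (i).** We use a scalar shooting argument with a count of zeros, of the kind used in [13]. For $u=(\cosh\theta,\sinh\theta,0,0)$, problem (1) becomes
$$\dot x_1=\sinh\theta,\qquad\ddot\theta=\dot\theta-f(x_1),\qquad x_1(0)=\theta(0)=0,\quad\dot\theta(0)=\alpha .$$
Let $M=\sup|f|$. All solutions are global, and the set
$$J:=\{\alpha>0\mid|\dot\theta|>M\text{ at some time}\}$$
is open. If $\alpha>0$ is not in $J$, then $|\theta|\le M\tau$ and the solution is non-runaway. The potential is bounded, so this solution satisfies (3) by Theorem 0.2 (a). It is therefore enough to prove that $J$ contains no interval $(0,\alpha_0)$. Let $N(\alpha)$ be the number of zeros of $x_1$ in $(0,\infty)$.

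*These zeros are simple.* Suppose that $x_1=\theta=0$ at $\tau_2>0$. Since $f(0)=0$ and the solution is nontrivial, $\dot\theta(\tau_2)\ne0$. We treat the case $\dot\theta(\tau_2)>0$, the other being symmetric. Then $x_1>0$ on an interval $(\tau_1,\tau_2)$ with $\tau_1\geq0$ and $x_1(\tau_1)=0$. On this interval $e^{-\tau}\dot\theta$ is nonincreasing, so $\dot\theta>0$ and $\theta<0$. Thus $x_1$ is strictly decreasing between two of its zeros, which is absurd.

*$N$ is finite and locally constant on $J$.* Once $|\dot\theta|>M$, the function $|\dot\theta|$ increases. So for $\alpha\in J$ there is a time $\bar\tau$ at which $|\dot\theta|>M$ and $x_1,\theta,\dot\theta$ have the same strict sign. This holds also for nearby $\alpha$, and it excludes zeros in $[\bar\tau,\infty)$. Since $\alpha>0$, there are no zeros in a small interval $(0,\underline\tau]$, uniformly for nearby $\alpha$. The zeros in $[\underline\tau,\bar\tau]$ are simple, so their number is locally constant.

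*$N(\alpha)\to\infty$ as $\alpha\to0^+$.* The quotient $x_1/\alpha$ converges locally uniformly to the solution of
$$\dddot\xi-\ddot\xi+\nu\xi=0,\qquad\xi(0)=\dot\xi(0)=0,\quad\ddot\xi(0)=1 .$$
For $\nu>\frac4{27}$, the characteristic polynomial has one negative root and two nonreal roots with positive real part. As $\xi$ is not a multiple of the decaying exponential, it changes sign infinitely often.

If $(0,\alpha_0)\subset J$, then $N$ would be finite and constant on this interval, a contradiction. $\square$

**Proof of Theorem 0.5 (ii).** We first reduce the equation. Let $\varphi=t-x\cdot e$, so that $\dot\varphi=h$. Let $q$ be the component of $p$ orthogonal to $e$. The pair $(h,q)$, with $h>0$, determines $u$, because $\gamma+p\cdot e=(1+|q|^2)/h$. With $m:=h\dot q-\dot hq$, a direct computation gives
$$A^2=\frac{\dot h^2+|m|^2}{h^2}.$$
By (18), the $h$ and $q$ components of (1) are
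$$\ddot h=\dot h+A^2h,\qquad\ddot q=\dot q+A^2q-\Lambda h\mathcal E .$$
They imply the remaining component. Indeed, they say that $\dot a-a-A^2u+Fu$ is a multiple of $k$. This vector is orthogonal to $u$ and $k$ is not, so it vanishes.

Given the first equation, the second is equivalent to $\dot m=m-\Lambda h^2\mathcal E$. Taking $\varphi$ as the variable and setting $h=\Lambda\eta$, $m=\Lambda^2\mu$, we arrive at
$$\eta_{\varphi\varphi}=\frac{|\mu|^2}{\eta^3}+\frac{\eta_\varphi}{\Lambda\eta},\qquad\mu_\varphi=-\eta\,\mathcal E+\frac\mu{\Lambda\eta}. \tag{21}$$
After a translation we may assume that $\mathcal E$ is supported in $[0,\varphi_1]$. For $r>0$ we consider the solution of (21) with $\eta\equiv r$ and $\mu\equiv0$ on $[\varphi_1,\infty)$.

Suppose that this solution exists on $[-\ell,\infty)$, with $\eta>0$. Define $\tau=\int_{-\ell}^\varphi d\varphi/h$, and define $q$ by $\frac d{d\tau}(q/h)=m/h^2$ and $q(0)=0$. This gives a solution of (1), (3) with $x_0=\ell e$, whose initial velocity depends only on $\eta(-\ell;r)$. Different values of $r$ give different final velocities. So it suffices to find $\ell$ such that $r\mapsto\eta(-\ell;r)$ is not injective for large $\Lambda$.

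Consider first the limit system, obtained by dropping the terms with $1/\Lambda$. For it $\eta$ is convex, so $\eta\ge r$. The function
$$\rho:=\Big(\eta_\varphi^2+\frac{|\mu|^2}{\eta^2}\Big)^{1/2}$$
satisfies $(\rho^2)_\varphi=-2\mathcal E\cdot\mu/\eta$. Hence $\rho\le\int|\mathcal E|$, and the solution exists on $\mathbb R$. For $\varphi\le0$, $\rho$ equals a constant $\rho_-(r)$. Since $(\eta^2)_{\varphi\varphi}=2\rho^2$, we get
$$\lim_{\ell\to\infty}\frac{\eta(-\ell;r)}\ell=\rho_-(r). \tag{22}$$

We have $\rho_-(1)>0$. Otherwise $\eta_\varphi(0)=0=\eta_\varphi(\varphi_1)$, which forces $\mu\equiv0$ on $[0,\varphi_1]$ and hence $\mathcal E\equiv0$.

On the other hand, $\rho_-(r)\to0$ as $r\to\infty$. Indeed, the bound on $\rho$ gives $\eta=r+O(1)$ and $\eta_{\varphi\varphi}=O(1/r)$ on $[0,\varphi_1]$, so $\eta_\varphi(0)\to0$. Moreover $\mu(0)=\int\eta\,\mathcal E=O(1)$, because $\int\mathcal E=0$.

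Choose $r_2>1$ with $\rho_-(r_2)<\rho_-(1)$. By (22), there is $\ell>0$ with $\eta(-\ell;r_2)<\eta(-\ell;1)$. Finally choose $r_3>\eta(-\ell;1)$. Since $\eta\ge r$, we have $1<r_2<r_3$ and
$$\eta(-\ell;r_2)<\min\{\eta(-\ell;1),\ \eta(-\ell;r_3)\}. \tag{23}$$

By continuous dependence on $1/\Lambda$, for all large $\Lambda$ the solutions of (21) with $r\in[1,r_3]$ exist on $[-\ell,\infty)$, have $\eta>0$, and still satisfy (23). The continuous function $r\mapsto\eta(-\ell;r)$ is therefore not injective on $[1,r_3]$. $\square$
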